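\documentclass[journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{Designs with few intersection numbers in the Johnson scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Delsarte, and Ray-Chaudhuri and Wilson, showed in the 1970s that a $t$-design with $s$ intersection numbers has $t\le 2s$. Xiang recently ruled out equality for $s\ge3$. We prove that all but finitely many designs have $t<1.97s+3$, so $s$ is bounded for the designs with $t\ge 2s-2$. We also prove that only finitely many designs have $t\ge 2s-1$ and $s\ge 11$.
\end{abstract}

\section{Introduction}

A $t$-$(v,k,\lambda)$ {\em design} is a set of $k$-subsets of a $v$-set, called blocks, such that every $t$-subset lies in exactly $\lambda>0$ blocks. As usual we require $t\le k\le v-t$. The {\em intersection numbers} are the sizes $|B\cap B'|$ for distinct blocks $B,B'$. We write $s$ for the number of intersection numbers and $b$ for the number of blocks.

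Delsarte \cite{delsarte} and Ray-Chaudhuri and Wilson \cite{rw} proved that $t\le2s$. Designs with $t=2s$ are called {\em tight}. Bannai \cite{bannai} showed that there are finitely many for each $s\ge5$, and Xiang \cite{xiang} showed that there are none for $s\ge 3$.

The next two cases are also extremal. If $t\ge2s-2$, the blocks carry a $Q$-polynomial association scheme \cite{delsarte}. If $t\ge 2s-1$, they form an optimal constant weight code \cite{lev}. Ionin and Shrikhande \cite{is1,is2} took up the classification for $t=2s-1$, where the only known examples with $s\ge3$ are the Witt $5$-$(24,8,1)$ design and its complement. Here the intersection numbers are no longer given by a formula in $v$, $k$ and $s$, as they are for tight designs. To our knowledge it has been open in both cases whether $s$ is bounded, and Xiang's $t\le 2s-1$ has been the best general bound.

We show that $s$ is bounded in both cases. More strongly, $t<1.97s+3$ with finitely many exceptions (Theorem~\ref{thm:main}). We then show that there are only finitely many designs with $t\ge2s-1$ and $s\ge11$, or with $t\ge 2s-2$ and $s\ge19$ (Theorem~\ref{thm:final}). This is not a full classification: we do not list the exceptions, and smaller $s$ remain open.

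The plan comes from Gordon's work \cite{gordon} on perfect codes in the Johnson scheme. He started from a long run of divisibility conditions, which Etzion and Schwartz \cite{es} had derived from regularity. Using Kummer's theorem he tied every prime involved to a short interval, and he then added up the logarithms of the primes. For us, regularity will force each large prime factor of $v-s,\ldots,v-t+1$ to divide one number just below $k$ and another just below $v-k$. Kummer's theorem disposes of the small primes, and the logarithms of the large ones turn out not to fit.

Xiang's proof also combines divisibility, a size estimate and gaps between primes. Playing divisibility against the size of a polynomial is familiar from the Erd\H{o}s--Szekeres problem on common factors of binomial coefficients (see \cite{bergman}). The identity (\ref{eq:squares}) is the one behind P\'olya's theorem on modular queens, and Section~\ref{sec:fixed} uses the classical method of Runge.

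Complementing the blocks preserves $t$ and $s$, so we take $k\le v/2$. All our results concern designs with $t>s$, so we assume this as well, and put $m=t-s$. We write $(x)_n=x(x-1)\cdots(x-n+1)$.

\section{Regularity of Designs}

We need two standard facts. The first says that a design is regular on sets of up to $t$ points.

\begin{lemma}\label{lem:count}
If $l+h\le t$, the number of blocks that contain $l$ given points and avoid $h$ others is
$$b\,(k)_l(v-k)_h/(v)_{l+h}.$$
In particular, $(v)_t$ divides both $b\,(k)_t$ and $b\,(v-k)_t$.
\end{lemma}

\begin{theorem}\label{thm:rw}
(Ray-Chaudhuri and Wilson \cite{rw}) $b\le\binom vs$.
\end{theorem}

Let
$$A(x)=(x)_s\,(x-1)_s .$$
This polynomial has simple zeros at $0$ and $s$, and double zeros at $1,\ldots,s-1$. Regularity gives the following run of divisibility conditions.

\begin{theorem}\label{thm:run}
We have $t\le2s$, and the product
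$$(v-s)(v-s-1)\cdots(v-t+1)$$
divides both $A(k)$ and $A(v-k)$.
\end{theorem}

\begin{IEEEproof}
Let $f$ be the monic polynomial whose zeros are the $s$ intersection numbers. Write $f(x)=\sum_{l=0}^s f_l\,(x)_l$, where the $f_l$ are integers and $f_s=1$.

Fix a block $B$ and an integer $h$ with $0\le h<m$. For every block $B'$, including $B$ itself, $x=|B\cap B'|$ satisfies
\begin{equation}\label{eq:zero}
f(x)\,(k-x)\,(v-2k+x)_h=0 .
\end{equation}
The product $(x)_l(k-x)(v-2k+x)_h$ counts the ordered choices of $l$ points in $B\cap B'$, one point in $B\setminus B'$, and $h$ points outside both blocks. Since $l+h+1\le t$, Lemma~\ref{lem:count} shows that its sum over all $B'$ is
$$(k)_{l+1}(v-k)_h\cdot b\,\frac{(k)_l(v-k)_{h+1}}{(v)_{l+h+1}} .$$
Summing (\ref{eq:zero}) over $B'$ and cancelling nonzero common factors gives
$$\sum_{l=0}^s f_l\,\frac{(k)_l(k-1)_l}{(v-h-1)_l}=0 .$$
Multiply by $(v-h-1)_s$. We find that $z=v-s-h$ is a zero of
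$$\Phi(z)=\sum_{l=0}^s f_l\,(k)_l(k-1)_l\,(z+s-l-1)_{s-l}.$$

The polynomial $\Phi$ has integer coefficients and degree at most $s$. Its constant term is $A(k)$, which is nonzero because $k\ge t>s$. Since $\Phi$ has the $m$ distinct integer zeros $v-s,\ldots,v-t+1$, we have $m\le s$, and the product of these zeros divides $A(k)$. The complementary design gives the same for $A(v-k)$.
\end{IEEEproof}

For the Witt design, with $s=3$ and $t=5$, this says that $21\cdot20$ divides $A(8)=70560$.

\begin{corollary}\label{cor:gap}
There is no prime $p$ with $v-t<p\le v-s$.
\end{corollary}

\begin{IEEEproof}
Such a prime would exceed $k$ and divide $A(k)$.
\end{IEEEproof}

\section{Divisors of $v-i$}

Write $X\preceq Y$ if $X$ divides $Y\cdot((2t)!)^C$ for some $C$ depending only on $t$. This is exact divisibility at the primes above $2t$. For fixed $t$, it is divisibility up to a bounded factor.

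For $s\le i<t$ and $i-s\le j\le s$, put $e_{ij}=1$ if $j=i-s$ or $j=s$, and $e_{ij}=2$ otherwise. Let
$$E_{ij}=\gcd\bigl((k-j)^{e_{ij}},\,v-i\bigr).$$

\begin{lemma}\label{lem:local}
For $s\le i<t$ we have $v-i\preceq\prod_{j=i-s}^{s}E_{ij}$.
\end{lemma}

\begin{IEEEproof}
By Theorem~\ref{thm:run}, $v-i$ divides $A(k)$ and $A(v-k)$. Hence it also divides $A(i-k)$. The monic polynomials $A(x)$ and $A(i-x)$ have greatest common divisor
$$g(x)=\prod_{j=i-s}^s(x-j)^{e_{ij}} .$$
Let $R$ be the resultant of the two cofactors. It is a product of nonzero integers of absolute value at most $t$, so $R\preceq1$. It is also a $\mathbb Z[x]$-combination of the cofactors, so $v-i$ divides $R\,g(k)$. Now replace each factor of $g(k)$ by its gcd with $v-i$.
\end{IEEEproof}

For $0\le j,j'<t$, define
$$D(j,j')=\gcd(k-j,\;v-k-j').$$
This divides each of the four numbers
\begin{equation}\label{eq:four}
\begin{array}{ll}
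k-j, & v-k-j',\\
v-(j+j'),\quad & v-2k-(j'-j).
\end{array}
\end{equation}
The gcd of $D(j_1,j_1')$ and $D(j_2,j_2')$ divides both $j_1-j_2$ and $j_1'-j_2'$, so it is $\preceq1$ when the two pairs differ. Therefore, if several of the $D(j,j')$ divide a nonzero integer $n$, their product is $\preceq n$.

Only the pairs in
$$G=\{(j,j'):\ 0\le j,j'\le s,\ \ j+j'<t\}$$
will matter. Since $E_{ij}$ divides $D(j,i-j)^2$, Lemma~\ref{lem:local} gives

\begin{corollary}\label{cor:half}
For $s\le i<t$,
$$v-i\preceq\prod_{(j,j')\in G,\ j+j'=i}D(j,j')^2 .$$
\end{corollary}

\begin{lemma}\label{lem:total}
$(v)_t\preceq b\prod_{(j,j')\in G}D(j,j')$.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:count}, $(v)_t$ divides $b\gcd((k)_t,(v-k)_t)$. So it divides
$$b\prod_{0\le j,j'<t}\gcd\bigl(D(j,j'),(v)_t\bigr).$$
We show that every factor with $(j,j')\notin G$ is $\preceq1$.

If $j+j'\ge t$, the factor divides $(j+j')_t$, because $v\equiv j+j'$ modulo $D(j,j')$. This is a product of positive integers below $2t$.

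Otherwise $j+j'<t$, and $j>s$ or $j'>s$. If $j>s$, then $D(j,j')$ divides $v-(j+j')$, which divides $A(k)$ by Theorem~\ref{thm:run}. So $D(j,j')$ divides $A(j)$, a product of positive integers below $t$. The case $j'>s$ is symmetric.
\end{IEEEproof}

\section{Products in Short Intervals}\label{sec:short}

Suppose that infinitely many designs satisfy
\begin{equation}\label{eq:hyp}
t\ge1.97s+3 .
\end{equation}
There are finitely many designs for each $v$, so we may choose a sequence of them with $v\to\infty$. Passing to a subsequence, we may assume that either $s$ and $t$ are constant, or $s\to\infty$.

Asymptotic notation refers to this sequence, and is uniform in all other variables. When $s$ is constant, $o(s)$ simply means $o(1)$.

Put $\Lambda=\log(v/s)$. Then $\Lambda\to\infty$. This is clear for constant $s$. In the other case, Corollary~\ref{cor:gap} and the prime number theorem give $m=o(v)$, while $m>0.97s$.

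Define the {\em weight} of a positive integer $n$ by
$$w(n)=(\log n^*)/\Lambda .$$
Here $n^*=n$ if $s$ is constant. If $s\to\infty$, then $n^*$ is the largest divisor of $n$ with no prime factor $\le2t$. In both cases $w(XY)=w(X)+w(Y)$, and
\begin{equation}\label{eq:mono}
X\preceq Y\quad\mbox{implies}\quad w(X)\le w(Y)+o(s).
\end{equation}

\begin{lemma}\label{lem:kummer}
Let $R$ be a product of $l\le2t$ consecutive positive integers, none larger than $v$. Then $w(R)\le l+o(s)$. If they all exceed $v/2$, then $w(R)=l+o(s)$.
\end{lemma}

\begin{IEEEproof}
This is clear for constant $s$, so let $s\to\infty$. Write $R=l!\binom nl$. Then $w(l!)=0$, and
$$l\log(n/l)\le\log\binom nl\le l\log(en/l).$$
Since $l\le4s$, the right side is at most $l\Lambda+O(s)$. If $n>v/2$, the left side is at least $l\Lambda-O(s)$.

By Kummer's theorem, the exponent of a prime $p$ in $\binom nl$ is the number of carries in the base $p$ addition of $l$ and $n-l$. So the power of $p$ dividing $\binom nl$ is at most $n$. The primes $p\le 2t$ therefore contribute at most
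$$\pi(2t)\log v=\pi(2t)(\Lambda+\log s)=o(s\Lambda)$$
to $\log\binom nl$.
\end{IEEEproof}

The last number in (\ref{eq:four}) gives no information if it is zero. We rule this out next.

\begin{lemma}\label{lem:middle}
All but finitely many designs in the sequence have $v-2k>s$.
\end{lemma}

\begin{IEEEproof}
Suppose that $v-2k\le s$ infinitely often. Take $s\le i<t$ with $v-i$ odd. If $(j,j')\in G$ and $j+j'=i$, then $v-2k-(j'-j)$ is odd and has absolute value at most $2s$. So $D(j,j')\preceq1$, and Corollary~\ref{cor:half} gives $v-i\preceq1$.

The even numbers among $v-s,\ldots,v-t+1$ are the doubles of at most $(m+1)/2$ consecutive integers. If $R$ is the product of those integers, then $(v-s)_m\preceq R$. Lemma~\ref{lem:kummer} now gives $m\le(m+1)/2+o(s)$, contradicting (\ref{eq:hyp}).
\end{IEEEproof}

Give each point $(j,j')\in G$ the mass $w(D(j,j'))$, and write $\nu(S)$ for the total mass of $S\subseteq G$. A {\em run} is a set of consecutive integers.

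\begin{theorem}\label{thm:mass}
The masses have the following properties.
\begin{enumerate}
\item If $\phi$ is one of $j$, $j'$, $j+j'$, $j'-j$, and $I$ is a run, then $\nu\{\phi\in I\}\le|I|+o(s)$.
\item If $I\subseteq[s,t-1]$ is a run, then $\nu\{j+j'\in I\}\ge|I|/2-o(s)$.
\item $\nu(G)\ge m-o(s)$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For the first part we may assume that $I$ lies in the range of $\phi$ on $G$, so that $|I|\le2t$. As $\phi$ goes through $I$, the corresponding number in (\ref{eq:four}) goes through $|I|$ consecutive integers in $[1,v]$. For $\phi=j'-j$ this uses Lemma~\ref{lem:middle}. The product of the $D(j,j')$ with $\phi\in I$ is $\preceq$ the product of these integers. Now apply (\ref{eq:mono}) and Lemma~\ref{lem:kummer}.

The second part follows in the same way from Corollary~\ref{cor:half}, since $v-i>v/2$ for $i<t$.

For the third part, $w((v)_t)=t+o(s)$ by Lemma~\ref{lem:kummer}. Theorem~\ref{thm:rw} gives $b\le(ev/s)^s$, so $w(b)\le s+o(s)$. Now use Lemma~\ref{lem:total}.
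\end{IEEEproof}

\section{A New Upper Bound for $t$}

Theorem~\ref{thm:mass} forces $j+j'$ and $j'-j$ to be widely spread, while $j$ and $j'$ are confined to $[0,s]$. These requirements conflict, because
\begin{equation}\label{eq:squares}
\Bigl(j+j'-\frac s2\Bigr)^2+(j'-j)^2
=2\Bigl(j-\frac s4\Bigr)^2+2\Bigl(j'-\frac s4\Bigr)^2 .
\end{equation}

\begin{theorem}\label{thm:main}
All but finitely many designs satisfy
$$t<1.97s+3 .$$
\end{theorem}

\begin{IEEEproof}
Otherwise we have the sequence of Section~\ref{sec:short}. Note that (\ref{eq:hyp}) and $t\le2s$ give $s\ge100$. For a function $\phi$ on $G$ with $|\phi|\le2s$, put
$$M(\phi)=\sum_{G}w(D(j,j'))\,\phi^2=\int_0^{2s}2u\;\nu\{|\phi|>u\}\,du .$$
An error $o(s)$ in $\nu$ thus causes an error $o(s^3)$ in $M$. We will use $\int_0^{a/2}2u(a-2u)\,du=a^3/12$.

The values $j\in[0,s]$ with $|j-s/4|>u$ form at most two runs. The first part of Theorem~\ref{thm:mass} therefore gives
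\begin{align*}
M(j-s/4)&\le\sum_{j=0}^s(j-s/4)^2+o(s^3)\\
&=\frac{(s+1)(7s^2+8s)}{48}+o(s^3),
\end{align*}
and the same holds for $j'$. So the right side of (\ref{eq:squares}), summed against the masses, is at most
\begin{equation}\label{eq:upper}
\frac7{12}(s+1)^3+o(s^3).
\end{equation}

An interval of length $2u$ contains at most $2u+1$ integers. By the first and third parts of Theorem~\ref{thm:mass},
\begin{equation}\label{eq:tail}
\nu\{|\phi|>u\}\ge m-1-2u-o(s)
\end{equation}
for both $\phi=j'-j$ and $\phi=j+j'-s/2$. In particular,
$$M(j'-j)\ge\frac{(m-1)^3}{12}-o(s^3).$$

For $\phi=j+j'-s/2$, the second part of Theorem~\ref{thm:mass} also gives $\nu\{|\phi|>u\}\ge T(u)-o(s)$, where
$$T(u)=\tfrac12\,\#\{i:\ s\le i<t,\ \ i-s/2>u\}.$$
Since $T(u)\le m/2$, combining this with (\ref{eq:tail}) yields
$$\nu\{|\phi|>u\}\ge T(u)+\max\Bigl(0,\frac m2-1-2u\Bigr)-o(s).$$
Integrating,
$$M(\phi)\ge\frac12\sum_{i=s}^{t-1}\Bigl(i-\frac s2\Bigr)^2+\frac{(m-2)^3}{96}-o(s^3).$$

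By (\ref{eq:hyp}) we have $m-2\ge0.97(s+1)$ and $t-1-s/2\ge1.47(s+1)$. Hence
\begin{align*}
\sum_{i=s}^{t-1}\Bigl(i-\frac s2\Bigr)^2&\ge\int_{s-1}^{t-1}\Bigl(x-\frac s2\Bigr)^2dx\\
&\ge\frac{1.47^3-0.5^3}{3}\,(s+1)^3 .
\end{align*}
So the left side of (\ref{eq:squares}), summed against the masses, is at least $c\,(s+1)^3-o(s^3)$, where
$$c=\frac{1.47^3-0.5^3}{6}+\frac{0.97^3}{12}+\frac{0.97^3}{96}>0.594 .$$
This contradicts (\ref{eq:upper}), since $7/12<0.584$.
\end{IEEEproof}

\begin{corollary}
For every $r$, the designs with $t\ge2s-r$ have bounded $s$.
\end{corollary}

\section{Finiteness for Smaller $s$}\label{sec:fixed}

Theorem~\ref{thm:main} applies to $t=2s-1$ once $s\ge134$, and to $t=2s-2$ once $s\ge167$. For fixed $s$ we can do better, by using polynomials of higher degree in place of the linear forms (\ref{eq:four}).

Fix $s$ and $r\ge1$ such that
\begin{equation}\label{eq:harm}
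H=\frac1{r+1}+\frac1{r+2}+\cdots+\frac1s>2,
\end{equation}
and let $t=2s-r$. Since $H<\log\frac{s+1/2}{r+1/2}$ and $e^2>7$, we have $s\ge7r+4\ge4r+7$. We index the values $s\le i<t$ by $l=2s-i$, so that $r+1\le l\le s$.

\begin{lemma}\label{lem:curve}
There is a nonzero $F\in\mathbb Z[x,y]$ such that $F(k,v)=0$ for all designs with these $s$ and $t$ and with $v$ large.
\end{lemma}

\begin{IEEEproof}
Take a large integer $n$, and put $\mu_l=\lfloor n/l\rfloor$. For each $i=2s-l$ and each $j$ with $i-s\le j\le s$, expand $F$ in the monomials $(x-j)^\alpha(y-i)^\beta$. We require that only monomials with
$$\lfloor\alpha/e_{ij}\rfloor+\beta\ge\mu_l$$
occur. This imposes $e_{ij}\,\mu_l(\mu_l+1)/2$ linear conditions.

Since $\sum_je_{ij}=2l$, the total number of conditions is $Hn^2+O(n)$. So there is a nonzero solution $F$ of degree at most $N=\sqrt{2H}\,n+O(1)$. On the other hand $\sum_l\mu_l=Hn+O(1)$. By (\ref{eq:harm}) we may fix $n$ with $\sum_l\mu_l>N$.

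Suppose that $F(k,v)\ne0$. By construction, $E_{ij}^{\mu_l}$ divides $F(k,v)$. The gcd of any two of these powers is $\preceq1$, because $E_{ij}$ divides $D(j,i-j)^2$. So Lemma~\ref{lem:local} gives
$$\prod_{l=r+1}^s(v-2s+l)^{\mu_l}\preceq F(k,v).$$
As $|F(k,v)|=O(v^N)$, this bounds $v$.
\end{IEEEproof}

To deal with points on a curve we use Siegel's theorem \cite{siegel}: an irreducible affine curve with infinitely many integer points has genus $0$, and its smooth projective model has at most two points at infinity.

\begin{theorem}\label{thm:fixed}
If (\ref{eq:harm}) holds, then only finitely many $(2s-r)$-designs have $s$ intersection numbers.
\end{theorem}

\begin{IEEEproof}
Suppose there are infinitely many. By Lemma~\ref{lem:curve}, infinitely many of their pairs $(k,v)$ lie on one absolutely irreducible curve over $\mathbb Q$. Let $C$ be its smooth projective model. Let $x$ and $y$ be the coordinate functions corresponding to $k$ and $v$, and let $d$ be the degree of $y$. Choose a sequence of these points that converges in $C(\mathbb C)$. Its limit $P$ is a pole of $y$.

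We claim that if $h\in\mathbb Q(C)$ takes integer values on the sequence, then every pole $Q$ of $h$ is a Galois conjugate of $P$. By Riemann--Roch, some nonconstant $g\in\mathbb Q(C)$ has poles only at conjugates of $Q$. Then $g$ is integral over $\mathbb Q[h]$, so a fixed nonzero multiple of $g$ takes integer values on the sequence. If $P$ were not a conjugate of $Q$, these values would converge. They would then be eventually constant, which is impossible for a nonconstant $g$. This proves the claim.

In particular, $x$ and $y$ have poles only at conjugates of $P$. Since $0<k<v$, the function $x/y$ is finite at $P$, and hence at its conjugates. So $x$ and $y-x$ have degree at most $d$.

By Theorem~\ref{thm:run}, the claim also applies to $A(x)/(y-i)$ and $A(y-x)/(y-i)$ for $s\le i<t$. So at any point $Q$ with $y(Q)=i=2s-l$, both $A(x)$ and $A(y-x)$ vanish. The numbers
$$u=s-x(Q),\qquad u'=s-(y-x)(Q)$$
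are therefore nonnegative integers with $u+u'=l$. Each value of $u$, and each value of $u'$, occurs for at most $d$ points $Q$.

Let $n_l$ be the number of distinct points with $y=2s-l$. Put $K=2r+4$, so that $2K-1\le s$. Sum the inequality
$$2K-l\le\max(0,K-u)+\max(0,K-u')$$
over all points with $r+1\le l\le2K-1$. This gives
\begin{equation}\label{eq:points}
\sum_{l=r+1}^{2K-1}(2K-l)\,n_l\le K(K+1)\,d .
\end{equation}

By Siegel's theorem, $C$ has genus $0$ and $y$ has at most two poles. The total ramification of $y$ is $2d-2$, and the poles account for at least $d-2$ of it. So $\sum_l(d-n_l)\le d$. The coefficients $2K-l$ in (\ref{eq:points}) are $1,2,\ldots,3r+7$, so its left side is at least $(3r+7)(3r+6)\,d/2$. Hence
$$(3r+7)(3r+6)\le2(2r+4)(2r+5).$$
But the left side exceeds the right side by $(r+1)(r+2)$, a contradiction.
\end{IEEEproof}

Condition (\ref{eq:harm}) holds for $r=1$ when $s\ge11$, and for $r=2$ when $s\ge19$. Theorem~\ref{thm:main} covers all $s\ge167$ at once, and Theorem~\ref{thm:fixed} covers each remaining value. Together they give

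\begin{theorem}\label{thm:final}
There are only finitely many designs with $t\ge2s-1$ and $s\ge11$, and only finitely many with $t\ge2s-2$ and $s\ge19$.
\end{theorem}

\begin{thebibliography}{11}

\bibitem{bannai}
E.~Bannai, ``On tight designs,'' {\em Quart. J. Math. Oxford}, vol.~28, pp.~433--448, 1977.

\bibitem{bergman}
G.~M. Bergman, ``On common divisors of multinomial coefficients,'' {\em Bull. Aust. Math. Soc.}, vol.~83, pp.~138--157, 2011.

\bibitem{delsarte}
P.~Delsarte, ``An algebraic approach to the association schemes of coding theory,'' {\em Philips Res. Rep. Suppl.}, no.~10, 1973.

\bibitem{es}
T.~Etzion and M.~Schwartz, ``Perfect constant-weight codes,'' {\em IEEE Trans. Inform. Theory}, vol.~50, pp.~2156--2165, 2004.

\bibitem{gordon}
D.~M. Gordon, ``Perfect single error-correcting codes in the Johnson scheme,'' {\em IEEE Trans. Inform. Theory}, vol.~52, pp.~4670--4672, 2006.

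\bibitem{is1}
Y.~J. Ionin and M.~S. Shrikhande, ``$(2s-1)$-designs with $s$ intersection numbers,'' {\em Geom. Dedicata}, vol.~48, pp.~247--265, 1993.

\bibitem{is2}
Y.~J. Ionin and M.~S. Shrikhande, ``5-designs with three intersection numbers,'' {\em J. Combin. Theory Ser. A}, vol.~69, pp.~36--50, 1995.

\bibitem{lev}
V.~I. Levenshtein, ``Designs as maximum codes in polynomial metric spaces,'' {\em Acta Appl. Math.}, 1992.

\bibitem{rw}
D.~K. Ray-Chaudhuri and R.~M. Wilson, ``On $t$-designs,'' {\em Osaka J. Math.}, vol.~12, pp.~737--744, 1975.

\bibitem{siegel}
C.~L. Siegel, ``\"Uber einige Anwendungen diophantischer Approximationen,'' {\em Abh. Preuss. Akad. Wiss., Phys.-Math. Kl.}, no.~1, 1929.

\bibitem{xiang}
Z.~Xiang, ``Classification of tight $2s$-designs with $s\ge2$,'' preprint, 2023.

\end{thebibliography}

\end{document}
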